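# Lomonosov algebras on real Banach spaces: classification, abundance and non-existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lomonosov algebra is a weakly closed transitive operator algebra containing a non-zero compact operator. Kissin, Shulman and Turovskii found continuum many non-similar Lomonosov algebras of complex and of quaternion type on real Hilbert space. We show that every separable infinite-dimensional real Banach space carries continuum many of each type that are not even isomorphic as abstract algebras. We describe all Lomonosov algebras in terms of dual pairs and boundary representations, and answer the four questions posed by these authors. We also construct, in ZFC, an infinite-dimensional real Banach space $Z$ whose only Lomonosov algebra is $B(Z)$.

## 1. Introduction

Throughout, $X$ is an infinite-dimensional real Banach space. Algebras need not be unital. A linear space of operators is called *closed* if it is closed in the weak operator topology (WOT), or equivalently in the strong operator topology. A *Lomonosov algebra* is a closed subalgebra of $B(X)$ that contains a non-zero compact operator and has no non-trivial closed invariant subspace.

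### Known results

On a complex Banach space the only such algebra is the algebra of all operators [L]. To my knowledge, the best results in the real case are those of Kissin, Shulman and Turovskii [KST]. We use the following part of their work (Corollaries 2.2 and 2.5, Lemmas 2.4, 2.6 and 2.7).

**(K)** *Let $\mathcal A$ be a Lomonosov algebra and $\mathcal A^{\rm fin}$ its ideal of finite rank operators. Then $E=\operatorname{span}\mathcal A^{\rm fin}X$ is dense and $\mathcal A$-invariant. The commutant of $\mathcal A^{\rm fin}|_E$ is isomorphic to $\mathbb D=\mathbb R$, $\mathbb C$ or $\mathbb H$, and it commutes with $\mathcal A|_E$. Any finite $\mathbb D$-independent family in $E$ is mapped to any prescribed family in $E$ by some element of $\mathcal A^{\rm fin}$.*

One calls $\mathbb D$ the *type* of $\mathcal A$. Put $d=\dim_{\mathbb R}\mathbb D$. A *partial complex structure* (PCS) is a densely defined operator $S$ that preserves its domain $D(S)$ and satisfies $S^2=-1$ there. The paper [KST] also proves the following.

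- Among any $dn$ independent vectors there are $n$ on which the values of an operator in $\mathcal A$ can be prescribed approximately. The only Lomonosov algebra of real type is $B(X)$.
- Each algebra of complex type lies in some $\mathcal A_S=\{T:TS\subset ST\}$, where $S$ is a closed PCS, and $\mathcal A_S^{\rm fin}$ is dense in $\mathcal A_S$. Each algebra of quaternion type lies in the commutant $\mathcal A_\pi$ of a closed regular representation $\pi$ of the quaternion group.
- On separable Hilbert space there are continuum many pairwise non-similar Lomonosov algebras of complex type, and of quaternion type.

It ends with four questions, and raises a fifth before its Corollary 3.6.

1. Is $\mathcal A^{\rm fin}$ always dense in $\mathcal A$?
2. Is every Lomonosov algebra unital?
3. Are the operators in the commutant $\mathbb D$ closed?
4. Which $\mathcal A_S$ and $\mathcal A_\pi$ are *maximal*, that is, maximal among Lomonosov algebras of their type?
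5. Does every $X$ admit a closed PCS?

### New results

**Theorem A.** *Let $X$ be separable and $\mathbb D\in\{\mathbb C,\mathbb H\}$. Up to isomorphism of abstract real algebras, $X$ carries exactly continuum many Lomonosov algebras of type $\mathbb D$. There are continuum many pairwise non-isomorphic maximal ones, and continuum many pairwise non-isomorphic non-unital ones.*

For closed PCSs $S_1\subset S_2$, give $Q=D(S_2)/D(S_1)$ the quotient of the graph norm. Each $T\in\mathcal A_{S_1}\cap\mathcal A_{S_2}$ induces an operator $\partial T\in B(Q)$.

**Theorem B.** *The Lomonosov algebras of complex type on $X$ are exactly the algebras*
$$\mathcal A=\{T\in\mathcal A_{S_1}\cap\mathcal A_{S_2}:\partial T\in\mathcal B\},$$
*where $S_1\subset S_2$ are closed PCSs and $\mathcal B$ is a closed real subalgebra of $B(Q)$. The algebra determines $(S_1,S_2)$ up to a common sign. The closure of $\mathcal A^{\rm fin}$ is $\{T:TS_2\subset S_1T\}$, which is unital if and only if $S_1=S_2$.*

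Theorem 3.2 gives a description valid for all types. It rests on an exact form of the density theorem of [KST]. The next result shows that the parameter $\mathcal B$ cannot be eliminated.

**Theorem C.** *Let $\mathcal B$ be any closed algebra on a non-zero real Hilbert space $H'$, and let $\mathbb D\in\{\mathbb C,\mathbb H\}$. There is a Lomonosov algebra $\mathcal A$ of type $\mathbb D$ on $\ell_2\otimes H'$ with $\mathcal A=\overline{\mathcal A^{\rm fin}}\oplus(1\otimes\mathcal B)$ as a linear space. In particular, $\mathcal A/\overline{\mathcal A^{\rm fin}}\cong\mathcal B$.*

Call an algebra *classical* if it is the commutant of a bounded action of $\mathbb D$ on $X$. An *M-basis* is a biorthogonal system whose vectors have dense span and whose functionals are total.

**Theorem D.** *For any $X$ and $\mathbb D\in\{\mathbb C,\mathbb H\}$, either every Lomonosov algebra of type $\mathbb D$ on $X$ is classical, or there are continuum many pairwise non-similar non-unital ones. The second case occurs whenever $X$ has an M-basis.*

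**Theorem E.** *There is an infinite-dimensional real Banach space $Z$ such that $Z^n$ carries a Lomonosov algebra of type $\mathbb D$ if and only if $d$ divides $n$. In particular, $Z$ has no closed PCS, and $B(Z)$ is its only Lomonosov algebra.*

Thus Questions 1, 2 and 5 have negative answers. In quaternion type, Question 1 has a negative answer even for maximal algebras.

For Question 3, every non-real element of the commutant is closed in complex type, whereas in quaternion type it can happen that no element is closed. For Question 4, every $\mathcal A_S$ is maximal, whereas $\mathcal A_\pi$ is maximal exactly under a biduality condition, which can fail. See Corollary 3.3 and Proposition 4.3.

## 2. Dual pairs

This section is a spatial version of Jacobson's description of primitive rings with minimal one-sided ideals [J, Chapter IV].

Let $I=\{u_0,\dots,u_{d-1}\}$ be the standard basis of $\mathbb D$, in the order $1,i,j,k$. Recall that $\operatorname{Re}(pq)=\operatorname{Re}(qp)$. All $\mathbb D$-actions extend the given real scalar multiplication. Automorphisms of $\mathbb D$ are understood to be real-linear, and hence are isometric.

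A **$\mathbb D$-pair** $(E,F)$ consists of a dense subspace $E\subset X$ with a right $\mathbb D$-vector space structure, and a total subspace $F\subset X^*$ with a left one, such that
$$(qf)(v)=f(vq)\qquad(f\in F,\ v\in E,\ q\in\mathbb D).$$
For $f\in F$ and $x\in X$ put $\langle f,x\rangle=\sum_{u\in I}(\bar uf)(x)\,u$. Then
$$\operatorname{Re}(q\langle f,x\rangle)=(qf)(x),\qquad \langle qf,x\rangle=q\langle f,x\rangle,\qquad \langle f,vq\rangle=\langle f,v\rangle q\quad(v\in E).\tag{1}$$
The last two identities follow from the first. The pairing of $F$ with $E$ is non-degenerate. We use the norms
$$\|v\|_E=\max_{|q|=1}\|vq\|,\qquad \|f\|_F=\max_{|q|=1}\|qf\|=\sup_{\|x\|\le1}|\langle f,x\rangle|.$$

The pair is **closed** if the graph $\{(vu)_{u\in I}:v\in E\}$ is closed in $X^d$ and the graph $\{(uf)_{u\in I}:f\in F\}$ is weak\* closed in $(X^*)^d$. Then $E$ and $F$ are Banach spaces in the norms above.

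Each member of a pair has a largest possible partner.

- $E^\sharp$ is the set of $f\in X^*$ such that $v\mapsto f(vq)$ is $\|\cdot\|$-bounded on $E$ for every $q$. Its continuous extension is denoted by $qf$.
- $F_\sharp$ is the set of $x\in X$ such that for every $q$ there is a vector, denoted by $xq$, with $f(xq)=(qf)(x)$ for all $f\in F$.

Both $(E,E^\sharp)$ and $(F_\sharp,F)$ are pairs extending $(E,F)$. By their defining identities, the graph of $F_\sharp$ is closed and that of $E^\sharp$ is weak\* closed. Call $(E,F)$ **maximal** if $E=F_\sharp$ and $F=E^\sharp$. Maximal pairs are closed.

Define finite rank operators $T_{v,f}x=v\langle f,x\rangle$, and put
$$\mathcal F(E,F)=\operatorname{span}\{T_{v,f}:v\in E,\ f\in F\},\qquad \mathcal J(E,F)=\overline{\mathcal F(E,F)},$$
$$\mathcal M(E,F)=\{T\in B(X):TE\subset E,\ T^*F\subset F,\ T|_E\text{ is }\mathbb D\text{-linear}\}.$$

If $T\in B(X)$ preserves $E$ and is $\mathbb D$-linear there, then $T^*$ preserves $E^\sharp$ and is $\mathbb D$-linear there. This and the dual observation give
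$$\mathcal M(E,F)\subset\mathcal M(E,E^\sharp)\cap\mathcal M(F_\sharp,F).\tag{2}$$
For $T\in\mathcal M(E,F)$ we have $TT_{v,f}=T_{Tv,f}$ and $T_{v,f}T=T_{v,T^*f}$, so $\mathcal F$ is an ideal of $\mathcal M$. Membership in $\mathcal M$ means that $T$ and $T^*$, acting diagonally, preserve the two graphs. Hence $\mathcal M$ is closed when the pair is closed. Finally, if $e\in E$, $g\in F$ and $\langle g,e\rangle=1$, then
$$T_{v,g}(eq)=vq,\qquad T_{e,f}^*(qg)=qf.\tag{3}$$

**Proposition 2.1.**

(a) *If $\mathcal F(E,F)\subset\mathcal A\subset\mathcal M(E,F)$, then the algebra $\mathcal A$ is transitive, has type $\mathbb D$, and satisfies $\mathcal A^{\rm fin}=\mathcal F(E,F)$. Its least non-zero rank is $d$.*

(b) *If $\mathcal F(E,F)\subset\mathcal F(E',F')$ for two $\mathbb D$-pairs, then $E\subset E'$, $F\subset F'$, and the actions agree up to an automorphism of $\mathbb D$.*

(c) *Every Lomonosov algebra of type $\mathbb D$ lies between $\mathcal J(E,F)$ and $\mathcal M(E,F)$ for a closed $\mathbb D$-pair. This pair is unique up to an automorphism of $\mathbb D$.*

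*Proof.* Let $E$ be any dense subspace with a right $\mathbb D$-action. Let $K$ be a bounded finite rank operator that preserves $E$ and is $\mathbb D$-linear there. Then $KX=KE$ has a $\mathbb D$-basis $v_1,\dots,v_m$. Write $Kx=\sum v_r\kappa_r(x)$, where the maps $\kappa_r:X\to\mathbb D$ are bounded, and $\mathbb D$-linear on $E$. With $f_r=\operatorname{Re}\kappa_r$ we obtain
$$K=\sum_rT_{v_r,f_r},\qquad f_r\in E^\sharp.\tag{4}$$

(a) For $K\in\mathcal A^{\rm fin}$, choose $g_r\in F$ with $\langle g_r,v_s\rangle=\delta_{rs}$. Then $f_r=K^*g_r\in F$, so $K\in\mathcal F(E,F)$. Its rank is $md$, and non-zero operators $T_{v,f}$ have rank $d$.

Transitivity holds because $\mathcal F(E,F)x=E$ for $x\ne0$. If a linear map $\Lambda$ of $E$ commutes with $\mathcal F(E,F)$, then (3) gives $\Lambda v=\Lambda T_{v,g}e=v\langle g,\Lambda e\rangle$. So the commutant consists of the right multiplications by $\mathbb D$.

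(b) The inclusions follow from (3). The action on $E'$ commutes with $\mathcal F(E,F)$, so it preserves $E=\mathcal F(E,F)E$. By (a) it restricts to the action on $E$ composed with an automorphism. The action on $E$ determines that on $F$.

(c) Take $E$ from (K), with the commutant acting on the right. Put
$$F=\{f\in E^\sharp:T_{v,f}\in\mathcal A\text{ for all }v\in E\}.$$
This is a $\mathbb D$-subspace because $T_{v,qf}=T_{vq,f}$. It is invariant under $T^*$ for $T\in\mathcal A$ because $T_{v,f}T=T_{v,T^*f}$.

Write a non-zero $K\in\mathcal A^{\rm fin}$ as in (4). Given $v\in E$, (K) provides $L\in\mathcal A$ with $Lv_s=\delta_{rs}v$. Then $LK=T_{v,f_r}$, so $f_r\in F$. The common kernel of $F$ is therefore a proper closed invariant subspace, and must be zero. Thus $(E,F)$ is a pair and $\mathcal J(E,F)\subset\mathcal A\subset\mathcal M(E,F)$.

To prove closedness, fix $e,g$ as in (3). Suppose $v_nu\to w_u$ for all $u\in I$. Then $T_{v_n,g}$ converges in norm to some $K\in\mathcal A$, and $w_u=K(eu)=(Ke)u$ with $Ke\in E$. Similarly, suppose $uf_\alpha\to g_u$ weak\* for all $u\in I$. Then $T_{e,f_\alpha}$ converges strongly to a bounded finite rank operator $K\in\mathcal A$, and $g_u=K^*(ug)=uK^*g$ with $K^*g\in F$. Uniqueness follows from (a) and (b). ∎

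**Lemma 2.2.** *Let $(E,F)$ be closed, and let $\Phi:E\to\mathbb D$ be non-zero, $\mathbb D$-linear and $\|\cdot\|_E$-bounded.*

(a) *Let $\nu$ be a real norm on $E$. Suppose that each element of some real basis of $\mathbb D$ is the limit of $\Phi$ along a $\nu$-null sequence. Then $\ker\Phi$ is $\nu$-dense in $E$.*

(b) *If $\ker\Phi$ is dense in $X$, then $(\ker\Phi,F)$ is a closed pair and $\mathcal J(\ker\Phi,F)$ is a non-unital Lomonosov algebra of type $\mathbb D$.*

*Proof.* (a) Let $(w_{m,r})_m$, $1\le r\le d$, be the sequences, and let $v\in E$. For large $m$ we can write $\Phi(v)=\sum_rc_{m,r}\Phi(w_{m,r})$ with bounded real coefficients. Then $v-\sum_rc_{m,r}w_{m,r}$ lies in $\ker\Phi$ and tends to $v$.

(b) The graph of $\ker\Phi$ is closed in that of $E$, so the pair is closed. Take $v\in E\setminus\ker\Phi$. For $T\in\mathcal F(\ker\Phi,F)$, the tuple $(T(vu))_u=((Tv)u)_u$ lies in the graph of $\ker\Phi$. Hence $(T(vu))_u$ lies in that graph for every $T\in\mathcal J(\ker\Phi,F)$. This fails for $T=1$. ∎

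## 3. Exact density and classification

Fix a closed pair $(E,F)$, and write $\mathcal F,\mathcal J,\mathcal M$ for its algebras. For $x\in X^n$ put
$$N(x)=\Big\{q\in\mathbb D^n:\sum_r\langle f,x_r\rangle q_r=0\text{ for all }f\in F\Big\}.$$
For a right subspace $N\subset\mathbb D^n$ put
$$X_N=\{x\in X^n:N\subset N(x)\},\qquad E_N=\Big\{v\in E^n:\sum_rv_rq_r=0\text{ for all }q\in N\Big\}.$$

**Theorem 3.1.** *For every $x\in X^n$, we have $\{(Kx_1,\dots,Kx_n):K\in\mathcal F\}=E_{N(x)}$.*

*Proof.* The set $W=\{(\langle f,x_r\rangle)_r:f\in F\}$ is a left subspace of $\mathbb D^n$ with annihilator $N(x)$. The left side of the asserted equality is spanned by the tuples $(bw_r)_r$ with $b\in E$ and $w\in W$. It is therefore contained in $E_{N(x)}$.

Conversely, let $v\in E_{N(x)}$, and write $v_r=\sum_sb_sw_{sr}$ with $\mathbb D$-independent $b_s\in E$. Each row $(w_{sr})_r$ annihilates $N(x)$, so it belongs to $W$. ∎

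If $x_1,\dots,x_{dn}$ are independent over $\mathbb R$, taking real parts maps $W$ onto $\mathbb R^{dn}$. So $\dim_{\mathbb D}W\ge n$, and some $n$ of the vectors have $N=0$. This recovers the density theorem quoted in the introduction.

The space $X_N$ is closed and contains $E_N$. Both are invariant under the diagonal action of $\mathcal M$. We obtain *boundary representations* $\partial_N$ of $\mathcal M$ on $Q_N=X_N/\overline{E_N}$. Let
$$\Delta=(\partial_N)_N:\mathcal M\to\prod_NB(Q_N),$$
where $N$ runs over the right subspaces of all the spaces $\mathbb D^n$. Give the product the product of the weak operator topologies.

**Theorem 3.2.** *The Lomonosov algebras with pair $(E,F)$ are exactly the preimages under $\Delta$ of closed real subalgebras of $\prod_NB(Q_N)$. Moreover, $\mathcal J=\ker\Delta$.*

*Proof.* The homomorphism $\Delta$ is continuous by the Hahn–Banach theorem. It vanishes on $\mathcal F$ by Theorem 3.1. So every such preimage is a Lomonosov algebra with pair $(E,F)$.

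Conversely, let $\mathcal A$ be a closed algebra between $\mathcal J$ and $\mathcal M$. Let $\mathcal B$ be the closure of $\Delta\mathcal A$. It is an algebra because multiplication is separately continuous.

If $T_0\in\mathcal M\setminus\mathcal A$, there is a functional $\omega(T)=\sum_{r=1}^n\phi_r(Tx_r)$ that vanishes on $\mathcal A$ but not at $T_0$. Put $N=N(x)$. By Theorem 3.1, $\phi=(\phi_r)$ annihilates $E_N$. Hence
$$\omega(T)=\phi\big(\partial_N(T)(x+\overline{E_N})\big)\qquad(T\in\mathcal M).$$
It follows that $\Delta T_0\notin\mathcal B$. Thus $\mathcal A=\Delta^{-1}(\mathcal B)$. For $\mathcal A=\mathcal J$ we have $\mathcal B=0$. ∎

**Proof of Theorem B.** Given a closed $\mathbb C$-pair, let $S_1$ and $S_2$ be multiplication by $i$ on $E$ and on $F_\sharp$. These are closed PCSs with $S_1\subset S_2$. The graph of $S_2$ is the pre-annihilator of the weak\* closed space $\{(if,-f):f\in F\}$. So $F=D(S_2^*)$ by the bipolar theorem.

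Conversely, closed PCSs $S_1\subset S_2$ give the closed pair $(D(S_1),D(S_2^*))$. For this pair $F_\sharp=D(S_2)$, again by the bipolar theorem. By (2) and the observation preceding it, $\mathcal M=\mathcal A_{S_1}\cap\mathcal A_{S_2}$. Uniqueness up to sign follows from Proposition 2.1(c).

The map $\partial$ is WOT-continuous, because every graph-continuous functional on $D(S_2)$ has the form $\phi+\psi\circ S_2$ with $\phi,\psi\in X^*$. Its kernel is $\{T:TS_2\subset S_1T\}$. This contains $\mathcal F$, and contains $1$ exactly when $S_1=S_2$. By the separation argument in Theorem 3.2, it remains to prove the following claim.

*Every WOT-continuous functional $\omega$ that vanishes on $\mathcal F$ agrees on $\mathcal M$ with a WOT-continuous linear functional of $\partial T$.*

The value $\omega(T)$ depends only on $T|_U$ for some finite-dimensional $U\subset X$. Replacing $U$ by $U+(U\cap F_\sharp)i$, we may assume that $U\cap F_\sharp$ is a complex subspace. Let $a_1,\dots,a_m$ be a complex basis of it. Let $z_1,\dots,z_l$ be a real basis of a complement in $U$.

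We show that $N(a_1,\dots,a_m,z_1,\dots,z_l)=0$. Take an element with coordinates $\lambda_r$ and $\alpha_s+\beta_si$. Put
$$y=\sum a_r\lambda_r+\sum\alpha_sz_s,\qquad z=\sum\beta_sz_s.$$
Then $\langle f,y\rangle+\langle f,z\rangle i=0$ for all $f\in F$. Taking real parts gives $(if)(z)=-f(y)$, so $z\in F_\sharp$. Hence $z=0$, then $y=0$, and all the coordinates vanish.

By Theorem 3.1, an operator in $\mathcal F$ can take arbitrary values in $E$ at the vectors $a_r,z_s$. Write
$$\omega(T)=\sum_r\big(\phi_r(Ta_r)+\psi_r(T(a_ri))\big)+\sum_s\chi_s(Tz_s).$$
Since $\omega$ vanishes on $\mathcal F$, each $\chi_s$ is zero, and each $\ell_r=\phi_r+\psi_r\circ S_2$ vanishes on $E$. Therefore $\ell_r\in Q^*$, and $\omega(T)=\sum_r\ell_r(\partial T(a_r+E))$ for $T\in\mathcal M$. ∎

**Example.** On real $L^2(0,\infty)$, let $A_1\subsetneq A_2$ be $d/dt$ with domains $H_0^1$ and $H^1$. Both are closed and injective, with dense range. Define
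$$S_m(x,A_my)=(-y,A_mx),\qquad x,y\in D(A_m).$$
Then $S_1\subsetneq S_2$ are closed PCSs on $L^2\oplus L^2$. So $\{T:TS_2\subset S_1T\}$ is a non-unital Lomonosov algebra.

In our terms, a closed regular representation $\pi$ of [KST] is a dense right $\mathbb H$-space $E$ with closed graph and with $E^\sharp$ total. The correspondence is $vq=\pi(\bar q)v$, and $\mathcal A_\pi=\mathcal M(E,E^\sharp)$.

**Corollary 3.3.** *The maximal Lomonosov algebras of type $\mathbb D$ are exactly the algebras $\mathcal M(E,F)$ of maximal $\mathbb D$-pairs. Every $\mathcal A_S$ is maximal, and $\mathcal A_\pi$ is maximal if and only if $E=(E^\sharp)_\sharp$. In complex type, every non-real element of the commutant is a closed operator.*

*Proof.* A maximal algebra equals $\mathcal M(E,F)$ for its pair. By (2) it also equals $\mathcal M(E,E^\sharp)$ and $\mathcal M(F_\sharp,F)$. By uniqueness, its pair is maximal.

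Conversely, suppose $(E,F)$ is maximal and $\mathcal M(E,F)$ lies in a Lomonosov algebra with $\mathbb D$-pair $(E',F')$. By Proposition 2.1(b) we may assume that $(E',F')$ extends $(E,F)$. Then $E'\subset F_\sharp=E$ and $F'\subset E^\sharp=F$, so the two algebras coincide.

The pair $(D(S),D(S^*))$ of $\mathcal A_S$ is maximal, and the pair of $\mathcal A_\pi$ is $(E,E^\sharp)$. Finally, in complex type the non-real elements of the commutant are $a+bS_1$ with $b\ne0$. ∎

The real scalars, as operators with domain $E$, are of course closed only when $E=X$.

## 4. Separable spaces

In this section $\mathbb D\in\{\mathbb C,\mathbb H\}$.

### An isomorphism invariant

For a closed pair put
$$s_n(E,F)=\sup_{\dim_{\mathbb D}L=n}\ \inf_{v\in L,\ \|v\|_E=1}\ \sup_{\|f\|_F\le1}|\langle f,v\rangle|,$$
where $L$ runs over $\mathbb D$-subspaces of $E$. The next proof follows Eidelheit's classical argument for isomorphisms of $B(X)$.

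**Lemma 4.1.** *Suppose Lomonosov algebras $\mathcal A,\mathcal A'$ with $\mathbb D$-pairs $(E,F)$, $(E',F')$ are isomorphic as real algebras. Then there is $c>0$ such that $c^{-1}s_n(E,F)\le s_n(E',F')\le c\,s_n(E,F)$ for all $n$.*

*Proof.* Let $\theta$ be an isomorphism, and let $P=T_{e,g}$ with $\langle g,e\rangle=1$. Then
$$\mathcal AP=\{T_{v,g}:v\in E\},\qquad P\mathcal A=\{T_{e,f}:f\in F\},\qquad P\mathcal AP=\{T_{eq,g}:q\in\mathbb D\}\cong\mathbb D.$$
Put $P'=\theta(P)$. The division algebra $P'\mathcal A'P'$ contains a non-zero operator $T_{P'v,P'^*f}$. Multiplying by its inverse shows that $P'=T_{e',g'}$ for some $e',g'$. Since $P'$ is a non-zero idempotent, $\langle g',e'\rangle=1$.

Define real-linear bijections $V:E\to E'$, $W:F\to F'$ and an automorphism $\sigma$ of $\mathbb D$ by
$$\theta(T_{v,g})=T_{Vv,g'},\qquad\theta(T_{e,f})=T_{e',Wf},\qquad\theta(T_{eq,g})=T_{e'\sigma(q),g'}.$$
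Multiplicativity gives $V(vq)=(Vv)\sigma(q)$ and $\langle Wf,Vv\rangle=\sigma(\langle f,v\rangle)$. By the latter identity and non-degeneracy, $V$ and $W$ have closed graphs. So they are isomorphisms of Banach spaces, and the estimate follows. ∎

### A biorthogonal system

We use a standard extension argument for M-bases; compare [HMVZ]. The use of a non-strong M-basis to obstruct density of finite rank operators is suggested by the theory of atomic Boolean subspace lattices [ALL].

**Lemma 4.2.** *Every separable $X$ has an M-basis $(e_{n,r},e_{n,r}^*)$, indexed by $n\ge1$ and $0\le r<d$, with $\|e_{n,r}\|=1$ and the following properties.*

(i) *The common kernel of the $e^*_{n,r}$ with $r\ge1$ is $Y_0=\overline{\operatorname{span}}\{e_{n,0}\}$.*

(ii) *If $d=4$, there are $x\in\overline{\operatorname{span}}\{e_{n,r}:r\le2\}$ and $\phi\in X^*$ with $\phi(x)=1$ such that, for all $n$,*
$$e^*_{n,2}(x)=e^*_{n,3}(x)=0,\qquad\phi(e_{n,0})=\phi(e_{n,1})=0.$$

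*Proof.* Every separable Banach space has an M-basis, by Markushevich's theorem [HMVZ, Chapter 1].

*Gluing.* Let $Y\subset Y'\subset W$ be closed subspaces. Let $(y_n,y_n^*)$ be biorthogonal, with the $y_n$ spanning $Y$ densely and the $y_n^*\in(Y')^*$ total on $Y'$. Let $(\hat z_n,z_n^*)$ be biorthogonal in $W/Y$, with the $\hat z_n$ spanning densely and the $z_n^*$ having common kernel $Y'/Y$.

Inductively, choose a lift $z_n$ of $\hat z_n$ annihilated by the already extended $y_1^*,\dots,y_{n-1}^*$. This is done by subtracting a combination of $y_1,\dots,y_{n-1}$. Then extend $y_n^*$ to $W$ so that it vanishes at $z_1,\dots,z_n$, which are independent modulo $Y'$. The vectors $y_n,z_n$ form an M-basis of $W$.

For $d=2$, choose $Y_0$ of infinite dimension and codimension, and glue M-bases of $Y_0$ and $X/Y_0$.

For $d=4$, choose $Y_0\subset Y_2\subset X$ with $Y_0$, $W=Y_2/Y_0$ and $X/Y_2$ infinite-dimensional. In $W$ choose a closed subspace $Y$ of infinite dimension and codimension. Choose $x\in W$ and $\phi\in Y^\perp$ with $\phi(x)=1$, and put $Y'=Y+\mathbb Rx$.

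Extend the functionals of an M-basis of $Y$ to $Y'$ by $y_n^*(x)=n\|y_n^*|_Y\|$. They are total on $Y'$: if they all vanish at $y+cx$, then $n|c|\le\|y\|$ for all $n$. Take a normalized M-basis $(w_n,z_n^*)$ of $\ker\phi/Y$, and set
$$z_n^*(x+Y)=0,\qquad\hat z_n=w_n+n(x+Y).$$
Since $\hat z_n/n\to x+Y$, the $\hat z_n$ span $W/Y$ densely. Gluing gives an M-basis of $W$ with $z_n^*(x)=0$ and $\phi(y_n)=0$.

Now glue this with an M-basis of $Y_0$, and then with one of $X/Y_2$. Label the vectors coming from $Y_0$, $(y_n)$, $(z_n)$ and $X/Y_2$ by $r=0,1,2,3$. Lift $x$ to $Y_2$, extend $\phi$ from $Y_2$ to $X$, and normalize. ∎

### Proof of Theorem A

**Step 1: the spaces.** Fix the M-basis of Lemma 4.2 and a parameter $a\ge2$. Put
$$C_n=\max_{m\le n,\ r<d}\|e^*_{m,r}\|,\qquad M_l=2^{l+2}C_{2l},\qquad t_{2l-1}=t_{2l}=M_l^{al}.$$
Then $\sum_nC_nt_n^{-1/2}<\infty$. Define
$$b_n\Big(\sum_rq_ru_r\Big)=\sum_rt_n^{-r}q_re_{n,r},\qquad\xi_n(z)=\sum_rt_n^re^*_{n,r}(z)u_r,\qquad\eta_n(f)=\sum_rt_n^{-r}f(e_{n,r})\bar u_r.$$

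Let $E$ be the set of $v\in X$ such that for every $q\in\mathbb D$ there is a vector $vq\in X$ with $\xi_n(vq)=\xi_n(v)q$ for all $n$. Let $F$ be the set of $f\in X^*$ such that for every $q$ there is $qf\in X^*$ with $\eta_n(qf)=q\eta_n(f)$ for all $n$. These are $\mathbb D$-vector spaces containing all $e_{n,r}$ and all $e_{n,r}^*$, respectively. Also $b_n(p)q=b_n(pq)$.

Multiplying by unit scalars, we can make $\xi_n(v)$ real and make $\eta_n(f)$ a real multiple of $\bar u_{d-1}$. Hence
$$|\xi_n(v)|\le C_n\|v\|_E,\qquad|\eta_n(f)|\le t_n^{1-d}\|f\|_F\qquad(v\in E,\ f\in F).\tag{5}$$

**Step 2: $(E,F)$ is a maximal pair.** Whenever the series converges, write
$$[f,z]=\sum_n\operatorname{Re}(\eta_n(f)\xi_n(z))=\sum_n\sum_rf(e_{n,r})e^*_{n,r}(z).$$
We claim that $f(z)=[f,z]$ in each of the following cases:

- (α) $z\in E$, and $f\in X^*$ vanishes on $Y_0$;
- (β) $f\in F$ and $z\in\overline{\operatorname{span}}\{e_{n,r}:r\le d-2\}$;
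- (γ) $f\in F$ and $z\in E$.

For $z\in E$, the series $z''=\sum_n\sum_{r\ge1}e^*_{n,r}(z)e_{n,r}$ converges absolutely by (5). So $f(z'')=[f,z'']$ for every $f\in X^*$. By Lemma 4.2(i), $z-z''\in Y_0$. This proves (α).

For $f\in F$, the series $\sum_n\sum_{r\le d-2}f(e_{n,r})e^*_{n,r}$ converges absolutely by (5). Its sum agrees with $f$ on the span in (β), which proves (β). Applying (β) to $z-z''$ proves (γ).

By (γ), $(qf)(v)=f(vq)$. So $(E,F)$ is a pair, and
$$\langle f,v\rangle=\sum_n\eta_n(f)\xi_n(v).\tag{6}$$
We have $\xi_n(z)=\langle e^*_{n,0},z\rangle$ for $z\in X$, and $\eta_n(f)=\langle f,e_{n,0}\rangle$ for $f\in E^\sharp$. Applying (1) to the pairs $(F_\sharp,F)$ and $(E,E^\sharp)$ gives $F_\sharp\subset E$ and $E^\sharp\subset F$. Thus $\mathcal M(E,F)$ is a maximal Lomonosov algebra, by Corollary 3.3.

**Step 3: a non-unital algebra.** Let $(c_n)$ be a sequence in $I$ taking each value infinitely often. By (5),
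$$\Phi(v)=\sum_nt_n^{-1/2}c_n\xi_n(v)$$
is a bounded $\mathbb D$-linear functional on $E$. For a purely imaginary $p$ with $|p|=1$, the vectors $w_n=t_n^{1/2}b_n(p)$ satisfy
$$\|w_n\|\le2t_n^{-1/2},\qquad\Phi(w_n)=c_np.\tag{7}$$
By Lemma 2.2, $E_1=\ker\Phi$ is dense and $\mathcal J(E_1,F)$ is a non-unital Lomonosov algebra of type $\mathbb D$.

**Step 4: recovering $a$.** We claim that
$$\frac1{4nC_nt_n^{d-1}}\le s_n(E,F)\le\sum_{m\ge n}\frac{C_m}{t_m^{d-1}}.\tag{8}$$
Every $n$-dimensional $L$ contains a non-zero vector annihilated by $\xi_1,\dots,\xi_{n-1}$. So (5) and (6) give the upper bound.

For the lower bound take $L=\sum_{m\le n}b_m(\mathbb D)$. Since $\|b_m(q)\|\le2|q|$, we have $\|v\|_E\le2n\max_{m\le n}|\xi_m(v)|$ on $L$. Also $\xi_m=\langle e^*_{m,0},\cdot\rangle$, and $\|e^*_{m,0}\|_F\le2C_nt_n^{d-1}$ for $m\le n$. This proves (8).

Put $\rho=a(d-1)$. Since $E_1$ has $\mathbb D$-codimension one and $8lC_{2l}\le M_l$, we obtain
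$$M_l^{-1-\rho l}\le s_{2l}(E,F)\le s_{2l-1}(E_1,F)\le s_{2l-1}(E,F)\le\sum_{m\ge l}2^{-m-1}M_m^{1-\rho m}\le M_l^{1-\rho l}.$$
For both pairs, therefore,
$$\lim_{l\to\infty}\frac{-\log s_{2l-1}}{l\log M_l}=a(d-1).$$
The numbers $M_l$ do not depend on $a$. By Lemma 4.1, different values of $a$ give non-isomorphic algebras $\mathcal M(E,F)$, and non-isomorphic algebras $\mathcal J(E_1,F)$.

**Step 5: the upper bound.** Bounded subsets of $B(X)$ are separable in the strong topology. So every closed algebra is the closure of a countable subset. Since $|B(X)|=\mathfrak c$, there are at most $\mathfrak c$ closed algebras. ∎

### The quaternion case

**Proposition 4.3.** *In the construction above, let $\mathbb D=\mathbb H$.*

(a) *For no $q\in\mathbb H$ is the operator $v\mapsto vq$, with domain $E$, closed.*

(b) *$E_1$ defines a closed regular representation $\pi$ for which $\mathcal A_\pi$ is not maximal.*

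(c) *The finite rank operators are not dense in the maximal algebra $\mathcal M(E,F)$.*

*Proof.* (a) In (7), choose $p$ orthogonal to the imaginary part of $q$. Then $pq$ is purely imaginary, so $\|w_nq\|\to0$ as well. By Lemma 2.2(a), $E_1$ is dense in $E$ for the norm $\|v\|+\|vq\|$. But $E_1$ is proper and $\|\cdot\|_E$-closed. By the open mapping theorem, the former norm is not complete.

(b) Let $f\in E_1^\sharp$. By the density just proved, each identity $f(vq)=(qf)(v)$ extends from $E_1$ to $E$. Hence $E_1^\sharp=E^\sharp=F$, and $(E_1^\sharp)_\sharp=E\ne E_1$. Apply Corollary 3.3.

(c) Take $x,\phi$ from Lemma 4.2(ii), and define the absolutely convergent sums
$$y=\sum_nt_n^{-2}\big(e^*_{n,0}(x)e_{n,2}+e^*_{n,1}(x)e_{n,3}\big),\qquad\psi=\sum_nt_n^{-2}\big(\phi(e_{n,2})e^*_{n,0}+\phi(e_{n,3})e^*_{n,1}\big).$$
Then $\xi_n(y)=\xi_n(x)j$, $\eta_n(\psi)=j\eta_n(\phi)$ and $\psi(y)=0$.

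For $f\in F$, case (β) gives $f(y)=[f,y]=[jf,x]=(jf)(x)$. By (1), $\langle f,y\rangle=\langle f,x\rangle j$. Hence $Ky=(Kx)j$ for $K\in\mathcal F(E,F)$.

For $v\in E$, case (α) gives $\psi(vj)=[\psi,vj]=-[\phi,v]=-\phi(v)$. So the functional $T\mapsto\phi(Tx)+\psi(Ty)$ vanishes on $\mathcal F(E,F)$. Its value at the identity is $1$. ∎

Here $F_\sharp/E=0$. So (c) shows that the single boundary space of Theorem B does not suffice in quaternion type.

## 5. Proof of Theorem C

By Section 4, $\ell_2$ has a closed $\mathbb D$-pair whose algebras $\mathcal F\subset\mathcal J\subset\mathcal M$ satisfy $1\notin\mathcal J$. Choose a finite sum $\omega(A)=\sum_r(Ax_r,y_r)$ with $\omega|_{\mathcal J}=0$ and $\omega(1)=1$. Define a WOT-continuous map $\Theta:B(\ell_2\otimes H')\to B(H')$ by
$$(\Theta(T)a,b)=\sum_r(T(x_r\otimes a),y_r\otimes b).$$
Then $\Theta(A\otimes B)=\omega(A)B$.

Let $\mathcal J'$ be the closed span of the operators $A\otimes R$ with $A\in\mathcal F$ and $R$ of finite rank. Put $\mathcal A=\mathcal J'+1\otimes\mathcal B$. This is an algebra with ideal $\mathcal J'$. Since $\Theta$ vanishes on $\mathcal J'$, the sum is direct and
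$$\mathcal A=\{T:\Theta(T)\in\mathcal B,\ T-1\otimes\Theta(T)\in\mathcal J'\}.$$
So $\mathcal A$ is closed. Using rank one operators $R$, we see that the orbit of any non-zero vector contains every $v\otimes b$ with $v\in E$ and $b\in H'$. So $\mathcal A$ is a Lomonosov algebra.

For $a,b\in H'$, define $T^{a,b}\in B(\ell_2)$ by $(T^{a,b}x,y)=(T(x\otimes a),y\otimes b)$. Suppose $T=J+1\otimes B\in\mathcal A$ has finite rank. Then
$$T^{a,b}=J^{a,b}+(Ba,b)1,\qquad J^{a,b}\in\mathcal J.$$
Thus $T^{a,b}$ is a finite rank element of $\mathcal M$, and so lies in $\mathcal F$. Since $1\notin\mathcal J$, we get $B=0$. Therefore $\overline{\mathcal A^{\rm fin}}=\mathcal J'$.

If also $T\ne0$, some $T^{a,b}$ is non-zero, so $T$ has rank at least $d$. Rank $d$ is attained by some $A\otimes R$. By Proposition 2.1, $\mathcal A$ has type $\mathbb D$. ∎

## 6. Proof of Theorem D

Let $\mathcal A$ be a non-classical Lomonosov algebra with pair $(E_0,F)$.

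**The norms $\|\cdot\|$ and $\|\cdot\|_F$ are not equivalent on $F$.** Suppose they are. Then $\{(uf)_u:f\in F,\ \|f\|\le1\}$ is weak\* compact, and hence so is $F\cap B_{X^*}$. By the Krein–Šmulian theorem, $F$ is weak\* closed, so $F=X^*$. By duality the action on $E_0$ is bounded, and closedness gives $E_0=X$. All the spaces $Q_N$ are then zero. By Theorem 3.2, $\mathcal A=\mathcal M(X,X^*)$ is classical, a contradiction.

**A space of functionals.** Put $E=F_\sharp$. Let $E^\dagger$ be the Banach space of $\|\cdot\|_E$-bounded $\mathbb D$-linear maps $E\to\mathbb D$. Identify $f\in F$ with $\langle f,\cdot\rangle\in E^\dagger$. Its norm there is at most $\|f\|$, because $|\langle f,v\rangle|=f(vq)$ for a suitable unit $q$.

Choose $h_n\in F$ with $\|h_n\|\to0$ and $\|h_n\|_F\to\infty$. There are $v_n\in E$ with $\|v_n\|\to0$ and $|\langle h_n,v_n\rangle|=1$. After multiplying the $h_n$ by unit scalars, we have
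$$h_n\to0\text{ in }E^\dagger,\qquad\|h_n\|_F\to\infty,\qquad\langle h_n,v_n\rangle=1.$$
Let $G_0$ be the $\mathbb D$-span of the $h_n$, and $G$ its closure in $E^\dagger$. This is a non-zero separable Banach space.

For $\Phi\in G$ and $t>0$ put
$$\mu_\Phi(t)=\sup\{|\Phi(v)|:v\in E,\ \|v\|\le1,\ \|v\|_E\le t\}.$$
For fixed $t$ this is continuous in $\Phi$. For $f\in G_0$ we have $\sup_t\mu_f(t)=\|f\|_F$. For $m\ge1$ and $u\in I$, consider the open sets
$$U_{m,u}=\{\Phi\in G:\|v\|<1/m\text{ and }|\Phi(v)-u|<1/m\text{ for some }v\in E\},$$
$$W_m=\{(\Phi,\Psi)\in G^2:\mu_\Phi(t)>m\mu_\Psi(t)\text{ for some }t\}.$$
They are dense: for $f,g\in G_0$ and large $n$, we have $f+uh_n\in U_{m,u}$ and $(f+h_n,g)\in W_m$.

**The family.** Mycielski's theorem [Ke, Theorem 19.1] says that, for a non-empty perfect Polish space $G$, any comeagre subset of $G^2$ contains all pairs of distinct points of some Cantor set. We obtain a Cantor set $\Gamma\subset\bigcap_{m,u}U_{m,u}$ whose pairs of distinct points lie in every $W_m$. By Lemma 2.2, $\mathcal J(\ker\Phi,F)$ is a non-unital Lomonosov algebra of type $\mathbb D$ for each $\Phi\in\Gamma$.

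Suppose $V\mathcal J(\ker\Phi,F)V^{-1}=\mathcal J(\ker\Psi,F)$, with $V\in B(X)$ invertible and $\Phi,\Psi\in\Gamma$. By uniqueness of pairs, $V\ker\Phi=\ker\Psi$ and $V^*F=F$, and these maps respect the actions up to an automorphism of $\mathbb D$. Hence $V$ maps $E=F_\sharp$ semilinearly onto itself, and $\|Vv\|_E\le\|V\|\|v\|_E$.

The real-linear maps $\Phi$ and $\Psi\circ V$ have finite rank and the same kernel. So $|\Phi(v)|\le c|\Psi(Vv)|$ for some $c$. This gives $\mu_\Phi\le c\|V\|\mu_\Psi$, and therefore $\Phi=\Psi$.

**Spaces with an M-basis.** Split a normalized M-basis into $d$-tuples $(e_{\gamma,r})_{r<d}$, and choose an unbounded family $t_\gamma\ge1$. Make its span $E_0$ a right $\mathbb D$-space with basis $(e_{\gamma,0})$ by setting $e_{\gamma,0}u_r=t_\gamma^{-r}e_{\gamma,r}$.

Then $F=E_0^\sharp$ contains the coordinate functionals, so $(F_\sharp,F)$ is a closed pair. Its action is unbounded, since $e_{\gamma,1}i=-t_\gamma e_{\gamma,0}$. Hence $\mathcal M(F_\sharp,F)$ is not classical. ∎

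## 7. Proof of Theorem E

The obstruction is one of parity, as in Dieudonné's proof that the James space has no complex structure [D]. The closing-off argument is modelled on the theory of operators on $C_0[0,\omega_1)$ [LW, KKL]. To control unbounded structures, we use a space that is closed under countable disjoint sums.

Let $\lambda=\mathfrak c^+$, a regular cardinal greater than $\omega_1$. Let $Z$ consist of the bounded functions $x:\lambda\to\mathbb R$ that vanish on a final segment and for which there is a countable set $C\subset\lambda$ such that
$$x(\alpha)=x(\beta)\quad\text{whenever }\alpha<\beta\text{ and }C\cap[\alpha,\beta)=\emptyset.$$
Since $\lambda$ has uncountable cofinality, $Z$ is a closed subspace of $\ell_\infty(\lambda)$. Regard $X=Z^n$ as a space of $\mathbb R^n$-valued functions with the supremum norm. It has contractive projections $P_\beta x=x1_{[0,\beta]}$.

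We need five facts.

**(i)** $|P_\beta X|\le\mathfrak c$. Indeed, an element is determined by a countable subset of $[0,\beta]$ and countably many values. Conversely, every subset of $X$ of size at most $\mathfrak c$ lies in some $P_\gamma X$.

**(ii)** Let $\beta_1<\beta_2<\cdots$, and let $x_m\in X$ have norm at most one and support in $(\beta_m,\beta_{m+1}]$. Then the pointwise sum $\sum x_m$ belongs to $X$. To see this, take the union of the corresponding countable sets.

**(iii)** Every $f\in X^*$ satisfies $f=fP_\beta$ for all large $\beta$. Otherwise the non-increasing function $\beta\mapsto\|f|_{\ker P_\beta}\|$ would have a positive infimum, by uncountable cofinality. Finite sums of disjointly supported vectors would then make $f$ unbounded.

**(iv)** If $\alpha$ has cofinality $\omega_1$, each $x\in X$ is constant on some interval $(\beta,\alpha]$ with $\beta<\alpha$. Consequently
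$$L_\alpha:=\{x:x|_{[\alpha,\lambda)}=0\}=\bigcup_{\beta<\alpha}P_\beta X,\qquad R_\alpha:=\{x:x|_{[0,\alpha)}=0\}=\ker P_\alpha.$$
The sum $L_\alpha+R_\alpha=\{x:x(\alpha)=0\}$ has codimension $n$.

**(v)** For any $h:\lambda\to\lambda$ there are arbitrarily large $\alpha<\lambda$ of cofinality $\omega_1$ such that $h(\beta)<\alpha$ for all $\beta<\alpha$. Indeed, take the supremum of a strictly increasing $\omega_1$-sequence in which each term exceeds all values of $h$ below the earlier terms. Call such an $\alpha$ *$h$-closed*.

**Step 1: if $X$ has a bounded $\mathbb D$-action, then $d$ divides $n$.** By (i) and (iii), choose $h$ so that
$$(P_\beta X)\mathbb D\subset P_{h(\beta)}X,\qquad(xu)(\beta)=((P_{h(\beta)}x)u)(\beta)\quad(x\in X,\ u\in I).$$
Let $\alpha$ be $h$-closed. The first condition makes $L_\alpha$ a $\mathbb D$-subspace, and the second does the same for $R_\alpha$. By (iv), $X/(L_\alpha+R_\alpha)$ is a $\mathbb D$-vector space of real dimension $n$.

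**Step 2: for any closed $\mathbb D$-pair $(E,F)$ on $X$, there is $\beta$ with $E+P_\beta X=X$.** Suppose not. Then for every $\beta$ the bounded operator
$$1-P_\beta:(E,\|\cdot\|_E)\to\ker P_\beta$$
fails to be surjective, so its adjoint is not bounded below. Using (iii), choose inductively $\beta_1<\beta_2<\cdots$ and $f_m\in X^*$ with
$$\|f_m\|=1,\qquad f_m=f_m(P_{\beta_{m+1}}-P_{\beta_m}),\qquad|f_m(v)|\le\|v\|_E/m\quad(v\in E).$$
Since $E$ is dense, $f_m\to0$ weak\*.

Choose $x_m$ in the unit ball, supported in $(\beta_m,\beta_{m+1}]$, with $f_m(x_m)>1/2$. By (ii), $x=\sum x_m$ belongs to $X$. Then $f_m(x)>1/2$ for all $m$, a contradiction.

**Step 3: conclusion.** Suppose $X$ carries a Lomonosov algebra of type $\mathbb D$. Let $(E,F)$ be its closed pair, and take $\beta$ from Step 2. By (i), choose $h$ with
$$(E\cap P_\gamma X)\mathbb D\subset P_{h(\gamma)}X\qquad(\gamma<\lambda).$$
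Let $\alpha>\beta$ be $h$-closed. Then $E\cap L_\alpha$ is a closed $\mathbb D$-subspace of the Banach space $E$, and the natural map
$$E/(E\cap L_\alpha)\to X/L_\alpha$$
is a bounded bijection. So $X/L_\alpha$ has a bounded $\mathbb D$-action.

The map $x\mapsto(x(\alpha+\gamma))_{\gamma<\lambda}$ sends $X$ into $X$ and has kernel $L_\alpha$. It is onto: translate a given $y$ to $[\alpha,\lambda)$ and extend it by the constant $y(0)$ on $[0,\alpha)$. Hence $X/L_\alpha\cong X$, and Step 1 shows that $d$ divides $n$.

Conversely, if $d$ divides $n$, then $\mathbb D$ acts on $\mathbb R^n$ and hence boundedly on $Z^n$. Its commutant is a Lomonosov algebra of type $\mathbb D$.

For $n=1$ only the real type occurs. The only closed $\mathbb R$-pair is $(Z,Z^*)$, and $\mathcal J(Z,Z^*)=B(Z)$. So $B(Z)$ is the only Lomonosov algebra on $Z$, and by Theorem B there is no closed PCS on $Z$. ∎
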